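# A short proof of Malinnikova's uncertainty principle for orthonormal bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malinnikova proved that, for $p>d$, no orthonormal basis of $L^2(\mathbb R^d)$ has bounded time and frequency centres together with bounded products of $p$-th moments about those centres. We give a half-page proof that uses only the Plancherel and Parseval identities and the inequalities of Bessel, Chebyshev and Cauchy–Schwarz. The same proof applies to all frames. We also give a short proof of her converse for $p\le d$.

## 1. Introduction

Write $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R^d)$. Given $p>0$, unit vectors $b_n\in L^2(\mathbb R^d)$ and centres $q_n,r_n\in\mathbb R^d$, put

$$
\alpha_n=\int|x-q_n|^p|b_n(x)|^2\,dx,\qquad 
\beta_n=\int|\xi-r_n|^p|\widehat{b_n}(\xi)|^2\,d\xi .
$$

Both numbers lie in $(0,\infty]$.

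**Theorem A** (Malinnikova [8, Theorem 1′]). *Let $p>d$, let $\{b_n\}$ be an orthonormal basis of $L^2(\mathbb R^d)$, and let $\{q_n\}$ and $\{r_n\}$ be bounded. Then $\sup_n\alpha_n\beta_n=\infty$.*

Take $d=1$ and $p=2$, and let $q_n,r_n$ be the means of $|b_n|^2,|\widehat{b_n}|^2$. Then $\alpha_n^{1/2},\beta_n^{1/2}$ are the dispersions $\Delta(b_n),\Delta(\widehat{b_n})$. This gives [8, Theorem 1]: no orthonormal basis of $L^2(\mathbb R)$ has bounded time means, bounded frequency means and bounded products $\Delta(b_n)\Delta(\widehat{b_n})$.

### Previous work

H. S. Shapiro showed that an infinite orthonormal sequence cannot have both means and both dispersions bounded. Jaming and Powell [6] proved a sharp quantitative form, the mean-dispersion inequality. Powell [9] showed that an orthonormal basis cannot have one mean and both dispersions bounded, and this was extended to frames in [7]. Gröchenig and Malinnikova [5] proved that $\sup_n(\alpha_n+\beta_n)=\infty$ for Riesz bases with arbitrary centres when $p>2d$.

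These results concern separate bounds on the two dispersions. A bound on the product allows the $b_n$ to live at infinitely many different scales, and this is the difficulty in Theorem A. The proof in [8] deals with it in four stages.

1. A localization inequality for orthonormal systems is derived from the trace of a time- and band-limiting operator.
2. This gives a bound on the size of an orthonormal system with prescribed moments.
3. The basis is divided into dyadic classes according to the size of $\alpha_n$, and each class is counted.
4. Parseval's identity is applied to a nonzero function that vanishes on a large ball together with its Fourier transform. Its existence is deduced by duality from a cited uncertainty inequality for band-limited functions.

For $d=1$, $p=2$, the mean-dispersion inequality can replace stage 1, as noted in [8]. Ghobber's version for other integral transforms, with centres at the origin, follows the same scheme [4, Theorem 5.13]. I know of no earlier proof of Theorem A simpler than that of [8].

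### What is new

The proof in Section 2 uses no localization inequality, counting bound, dyadic decomposition or special test function. One weighted Cauchy–Schwarz inequality, summed by Bessel's inequality, handles all scales at once and gives $\sum_n\min(\alpha_n,\beta_n)<\infty$. Time-frequency shifts of an arbitrary unit vector then contradict Parseval's identity. The hypothesis $p>d$ enters only through the integrability of $(1+|\xi|^p)^{-1}$.

Sections 3 and 4 are complements and are not needed for Theorem A. Section 3 extends the theorem to all frames and to certain unbounded centres. Section 4 shortens Malinnikova's proof that the range $p>d$ is sharp.

Some of the devices are familiar. Sending a test function to infinity is used in [7, Theorem 4.2], and splitting it into a near and a far part in [5, Lemma 2]. Pointwise use of Bessel's inequality is the classical way to estimate a Hilbert–Schmidt norm; see [1] for recent applications to mean-dispersion inequalities.

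## 2. Proof of Theorem A

Suppose that $|q_n|$, $|r_n|$ and $\alpha_n\beta_n$ are at most $M$ for all $n$. The letter $C$ denotes constants independent of $n$. Let $B_R=\{x:|x|\le R\}$. Chebyshev's inequality gives

$$
\int_{|x|>R}|b_n|^2\,dx\le\frac{\alpha_n}{(R-M)^p}\qquad(R>M).\tag{1}
$$

Let $I=\{n:\alpha_n\le\beta_n\}$. For $n\in I$ we have $\alpha_n\le\sqrt M$. By (1), there is therefore one ball $B$ such that $\|\mathbf 1_Bb_n\|^2\ge\frac12$ for all $n\in I$.

**Step 1: $\sum_{n\in I}\alpha_n<\infty$.** Put $h_n=\widehat{\mathbf 1_Bb_n}$ and $w(\xi)=1+|\xi|^p$. Since $|\xi|^p\le2^p(|r_n|^p+|\xi-r_n|^p)$,

$$
\int w|\widehat{b_n}|^2\le1+2^p(|r_n|^p+\beta_n)\le C(1+\beta_n).\tag{2}
$$

For $n\in I$, Plancherel's identity and the Cauchy–Schwarz inequality give

$$
\frac14\le\|\mathbf 1_Bb_n\|^4=|\langle\widehat{b_n},h_n\rangle|^2\le C(1+\beta_n)\int\frac{|h_n|^2}{w}.
$$

Multiply by $\alpha_n$. Since $\alpha_n(1+\beta_n)\le\sqrt M+M$, we get

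$$
\alpha_n\le C\int\frac{|h_n|^2}{w}\qquad(n\in I).\tag{3}
$$

Now $h_n(\xi)=\langle b_n,\mathbf 1_Be^{2\pi i\xi\cdot x}\rangle$, so Bessel's inequality gives $\sum_n|h_n(\xi)|^2\le|B|$ for every $\xi$. As $p>d$,

$$
\sum_{n\in I}\alpha_n\le C|B|\int_{\mathbb R^d}\frac{d\xi}{1+|\xi|^p}<\infty .
$$

**Step 2: a test function escaping to infinity.** Fix any $g$ with $\|g\|=1$, let $e_1=(1,0,\dots,0)$, and put $g_k(x)=e^{2\pi ikx_1}g(x-ke_1)$. Then $|g_k|$ and $|\widehat{g_k}|$ are the translates of $|g|$ and $|\widehat g|$ by $ke_1$. So both $g_k$ and $\widehat{g_k}$ are unit vectors that tend to $0$ in $L^2(B_R)$ for each $R$.

Split $g_k$ into its parts inside and outside $B_R$, where $R>M$. Use Bessel's inequality for the first part, and Cauchy–Schwarz with (1) for the second:

$$
\sum_{n\in I}|\langle g_k,b_n\rangle|^2\le2\|\mathbf 1_{B_R}g_k\|^2+\frac{2}{(R-M)^p}\sum_{n\in I}\alpha_n .\tag{4}
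$$

Letting first $k\to\infty$ and then $R\to\infty$, we see that the left side tends to $0$ as $k\to\infty$.

The Fourier transform of $\widehat{b_n}$ is $b_n(-x)$. Hence the basis $\{\widehat{b_n}\}$, with centres $r_n$ and $-q_n$, satisfies the same assumptions with $\alpha_n$ and $\beta_n$ exchanged. The argument above therefore applies also to $\widehat{b_n}$ and $\widehat{g_k}$. By Parseval and Plancherel,

$$
1=\|g_k\|^2\le\sum_{\alpha_n\le\beta_n}|\langle g_k,b_n\rangle|^2+\sum_{\beta_n\le\alpha_n}|\langle\widehat{g_k},\widehat{b_n}\rangle|^2\longrightarrow0 .
$$

This is a contradiction. ∎

## 3. Frames and unbounded centres

**Theorem B.** *Let $p>d$. Let $b_n$ be unit vectors, and suppose that there are weights $c_n>0$ and constants $0<A\le A'<\infty$ with*

$$
A\|f\|^2\le\sum_nc_n|\langle f,b_n\rangle|^2\le A'\|f\|^2\qquad(f\in L^2(\mathbb R^d)).\tag{5}
$$

*Suppose also that, for some $K$ and all $n$,*

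$$
|q_n|^p\le K(1+\alpha_n),\qquad|r_n|^p\le K(1+\beta_n).
$$

*Then $\sup_n\alpha_n\beta_n=\infty$.*

Every frame $\{f_n\}$ of nonzero vectors satisfies (5) with $b_n=f_n/\|f_n\|$ and $c_n=\|f_n\|^2$. No lower bound on $\|f_n\|$ is needed.

*Proof.* Suppose that the products are bounded, and define $I$ as before. On $I$ the numbers $\alpha_n$ are bounded, so $|q_n|\le M$ on $I$ for some $M$. Thus (1) holds for $n\in I$, and the ball $B$ can be chosen as before. The hypothesis on $r_n$ gives (2). Since $\alpha_n(1+\beta_n)$ is bounded on $I$, (3) follows.

Use the upper bound in (5) in place of Bessel's inequality. Summing (3) with weights $c_n$ gives

$$
\sum_{n\in I}c_n\alpha_n\le CA'|B|\int\frac1w<\infty,
$$

and (4) becomes

$$
\sum_{n\in I}c_n|\langle g_k,b_n\rangle|^2\le2A'\|\mathbf 1_{B_R}g_k\|^2+\frac2{(R-M)^p}\sum_{n\in I}c_n\alpha_n .
$$

So the left side tends to $0$. The hypotheses are again invariant under the Fourier transform, so the sum over $\{n:\beta_n\le\alpha_n\}$ also tends to $0$. This contradicts the lower bound in (5). ∎

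## 4. A short proof of sharpness

**Theorem C** (Malinnikova [8, Theorem 4 and Corollary 3]). *There are an orthonormal basis $\{b_n\}$ of $L^2(\mathbb R^d)$ and points $r_n\in[0,1]^d$ such that, with $q_n=0$, we have $\sup_n\alpha_n\beta_n<\infty$ for every $0<p\le d$. If $d\ge2$, this basis has bounded time and frequency means and bounded products of dispersions.*

We use essentially Malinnikova's building blocks. As in [8], we follow Bourgain's idea [2] of spreading a missing vector thinly over many well-localized ones; Olevskii's absorption scheme (see [3]) is of the same kind. In [8] this is done by recursive orthogonalization, with a further iteration at the endpoint $p=d$. Here each missing vector is absorbed exactly by one Householder reflection acting on many scales at once.

*Proof.* By Hölder's inequality it suffices to bound the products for $p=d$. Write

$$
V(f,a)=\int|x-a|^d|f(x)|^2\,dx ,
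$$

so that $V(\cdot,a)^{1/2}$ satisfies the triangle inequality. Let $\mathcal H$ be the real vector space of functions $f\in C_c^\infty(\mathbb R^d)$ with $f(-x)=\overline{f(x)}$. Inner products between its elements are real, and its complex span is $C_c^\infty(\mathbb R^d)$.

**Building blocks.** Choose a real even $\eta\in C_c^\infty$ that is supported in $\{2<|x_1|<4\}$ and positive on $[\frac52,\frac72]^d$. Below, $C$ depends only on $d$ and $\eta$. Put

$$
\psi(x)=\eta(x)\Big(\sum_{m\in\mathbb Z^d}\eta(x+m)^2\Big)^{-1/2}.
$$

Then $\psi\in\mathcal H$ and $\sum_m\psi(x+m)^2=1$, so the functions $e^{2\pi ij\cdot x}\psi(x)$, $j\in\mathbb Z^d$, are orthonormal. For integers $s\ge1$ and $j\in\Lambda_s=\{0,\dots,2^s-1\}^d$, define

$$
\psi_{s,j}(x)=2^{-sd/2}e^{2\pi i2^{-s}j\cdot x}\psi(2^{-s}x).
$$

These functions lie in $\mathcal H$. They are orthonormal, because the supports for different $s$ are disjoint. Since $\widehat{\psi_{s,j}}(\xi)=2^{sd/2}\widehat\psi(2^s\xi-j)$, scaling gives

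$$
V(\psi_{s,j},0)\le C2^{sd},\qquad V(\widehat{\psi_{s,j}},2^{-s}j)\le C2^{-sd}.\tag{6}
$$

The unit vector $u_s=2^{-sd/2}\sum_{j\in\Lambda_s}\psi_{s,j}$ is supported in $B_{C2^s}$, and $\widehat{u_s}(\xi)=\sum_{j\in\Lambda_s}\widehat\psi(2^s\xi-j)$. For $j\in\Lambda_s$ we have $|\xi|\le|2^s\xi-j|+\sqrt d$. The rapid decay of $\widehat\psi$ therefore gives

$$
(1+|\xi|)^{2d}|\widehat{u_s}(\xi)|\le C\sum_{j\in\mathbb Z^d}(1+|2^s\xi-j|)^{-d-1}\le C .
$$

Consequently

$$
V(\widehat{u_s},r)\le C\qquad(s\ge1,\ r\in[0,1]^d).\tag{7}
$$

**Absorbing one vector.** Let $\mathcal B\subset\mathcal H$ be a finite orthonormal set, and let $f\in\mathcal H$ be a unit vector orthogonal to $\mathcal B$. Choose an integer $S\ge1$ so large that $f$ and all members of $\mathcal B$ are supported in $B_{2^S}$, and $V(\widehat f,r)\le S$ for all $r\in[0,1]^d$. For $s>S$, the functions $\psi_{s,j}$ are then orthogonal to $f$ and to $\mathcal B$. Put

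$$
u=S^{-1/2}\sum_{S<s\le2S}u_s,\qquad v=f-u .
$$

Then $\|u\|=1$, $\|v\|^2=2$, and $v$ is supported in $B_{C2^{2S}}$. This support bound gives the first estimate below, and (7) with the triangle inequality gives the second:

$$
V(v,0)\le C2^{2Sd},\qquad V(\widehat v,r)\le CS\quad(r\in[0,1]^d).\tag{8}
$$

The reflection $Uh=h-\langle h,v\rangle v$ is unitary, fixes each member of $\mathcal B$, and maps $u$ to $f$. Hence the vectors

$$
b_{s,j}=U\psi_{s,j}=\psi_{s,j}+(S2^{sd})^{-1/2}\,v\qquad(S<s\le2S,\ j\in\Lambda_s)
$$

extend $\mathcal B$ to a finite orthonormal subset of $\mathcal H$ whose span contains $f$. By (6), (8) and $S<s$,

$$
V(b_{s,j},0)\le C2^{sd},\qquad V(\widehat{b_{s,j}},2^{-s}j)\le C2^{-sd}.\tag{9}
$$

The product of these two moments is bounded independently of $f$ and $\mathcal B$.

**The basis.** Take a sequence $f_k\in\mathcal H$ whose complex span is dense in $L^2$, and start with $\mathcal B=\varnothing$. At stage $k$, do nothing if $f_k\in\operatorname{span}\mathcal B$. Otherwise absorb the normalized component of $f_k$ orthogonal to $\mathcal B$. This component lies in $\mathcal H$ because the inner products involved are real. The resulting orthonormal system has every $f_k$ in its span, so it is a basis. By (9), its products are bounded, with frequency centres $2^{-s}j\in[0,1]^d$.

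Finally let $d\ge2$ and $p=2$. Each $|b_n|$ is even, so the time means vanish. Each frequency mean lies within $\beta_n^{1/2}$ of $r_n$, and $\beta_n$ is bounded by (9) and Hölder's inequality. Second moments are smallest about the mean, so $\Delta(b_n)^2\Delta(\widehat{b_n})^2\le\alpha_n\beta_n\le C$. ∎

## References

[1] T. Alvarez, T. Camper and M. Mitkovski, *Orthogonality, spectral filling, and uncertainty*, arXiv:2610.02484 (2026).

[2] J. Bourgain, *A remark on the uncertainty principle for Hilbertian basis*, J. Funct. Anal. 79 (1988), 136–143.

[3] J. Bourgain, *On uniformly bounded bases in spaces of holomorphic functions*, Amer. J. Math. 138 (2016), 571–584.

[4] S. Ghobber, *Fourier-like multipliers and applications for integral operators*, arXiv:1711.05418 (2017).

[5] K. Gröchenig and E. Malinnikova, *Phase space localization of Riesz bases for $L^2(\mathbb R^d)$*, Rev. Mat. Iberoam. 29 (2013), 115–134; arXiv:1102.3097.

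[6] Ph. Jaming and A. M. Powell, *Uncertainty principles for orthonormal sequences*, J. Funct. Anal. 243 (2007), 611–630.

[7] Ph. Jaming and A. M. Powell, *Time-frequency concentration of generating systems*, Proc. Amer. Math. Soc. 139 (2011), 3279–3290; arXiv:1002.4076.

[8] E. Malinnikova, *Orthonormal sequences in $L^2(\mathbf R^d)$ and time frequency localization*, J. Fourier Anal. Appl. 16 (2010), 983–1006; arXiv:0903.3763.

[9] A. M. Powell, *Time-frequency mean and variance sequences of orthonormal bases*, J. Fourier Anal. Appl. 11 (2005), 375–387.

Theorem and lemma numbers refer to the arXiv versions.
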